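\documentclass[a4paper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\pa}{\partial}
\newcommand{\oO}{\overline{\Omega}}
\DeclareMathOperator{\dv}{div}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{lem}[Theo]{Lemma}
\newtheorem{Propo}[Theo]{Proposition}
\newtheorem{definition}[Theo]{Definition}
\newtheorem{remark}[Theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
\Large{Global weak solutions for energy-transport systems\\ with a self-consistent electric field}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove the existence of global weak solutions, for large data, to the energy-transport systems of semiconductor theory coupled with the Poisson equation. The results cover the Chen and Lyumkis models, with their degenerate diffusion matrices and Joule heating, for arbitrary doping and applied voltage. The proof combines entropy and duality estimates in an implicit scheme. It rests on a maximum principle for two hidden quantities, which survives the presence of the field.
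\end{abstract}

\section{Introduction}

\subsection{The system}

Energy-transport models describe the electrons of a semiconductor $\Omega\subset\R^d$ through their density $n$ and their temperature $\theta$. For parabolic bands they read, in scaled variables,
\begin{align}
\pa_t n&=\dv J,\qquad J:=\nabla g-\frac{g}{\theta}\nabla V,\label{eq:n}\\
\pa_t p&=\kappa\dv(\nabla h-g\nabla V)-\tfrac23\,J\cdot\nabla V+n(1-\theta)w(\theta),\label{eq:p}\\
\lambda^2\Delta V&=n-C,\label{eq:V}
\end{align}
where
$$p:=n\theta,\qquad g:=n\theta^{\gamma},\qquad h:=n\theta^{1+\gamma},\qquad \kappa:=1+\tfrac23\gamma,\qquad \gamma\in[0,1].$$
Here $V$ is the electric potential, $C$ the doping profile, $\lambda>0$ the Debye length and $1/w$ the energy relaxation time. The term $-J\cdot\nabla V$ is the Joule heating. The exponent $\gamma$ is usually written $\frac12-\beta$. We prescribe $n^{in}$ and $p^{in}=n^{in}\theta^{in}$ at time $0$, and on the contacts $\Gamma_D$ and the insulating part $\Gamma_N$ of the boundary we impose
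\begin{equation}\label{eq:bc}
n=n_D,\ \ \theta=1,\ \ V=V_D\ \text{ on }\Gamma_D,\qquad \pa_\nu g=\pa_\nu h=\pa_\nu V=0\ \text{ on }\Gamma_N.
\end{equation}
With $U:=(n,p)$ and $A(U):=(g,\kappa h)$, the principal part of \eqref{eq:n}--\eqref{eq:p} is the cross-diffusion operator $\pa_tU-\Delta[A(U)]$.

\medskip

These models go back to Stratton \cite{Str}; see \cite{BD,DJP,Jbook} for their derivation. The two standard examples are the model of Chen et al.\ \cite{Chen} and the model of Lyumkis et al.\ \cite{Lyu}:
$$\gamma=0,\quad w=1/\tau_0\quad\text{(Chen)},\qquad\qquad \gamma=\tfrac12,\quad w=\theta^{-1/2}/\tau_0\quad\text{(Lyumkis)}.$$
Their analysis faces three difficulties. The diffusion matrix degenerates when $n$ or $\theta$ vanishes, the drift is singular at $\theta=0$, and the Joule term is quadratic. Degond, G\'enieys and J\"ungel \cite{DGJ} obtained global weak solutions when the diffusion matrix in entropy variables is uniformly positive definite, which excludes \eqref{eq:n}--\eqref{eq:p}. Other results concern short times or data close to equilibrium \cite{CH,FI,Gri}, or a simplified temperature equation \cite{JPR}. The closest work is that of Zamponi and J\"ungel \cite{ZJ}. They treat the true diffusion matrix for $0<\gamma\le1$ and large data, but without the electric field. To our knowledge, global existence for the full system \eqref{eq:n}--\eqref{eq:V} with large data has remained open. It is the subject of this paper.

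\medskip

We follow the strategy devised by Desvillettes, Lepoutre, Moussa and Trescases \cite{DLMT} for population models. One looks for convex functions $\Phi$ such that $\D^2\Phi\,\D A$ is nonnegative, and complements the resulting bounds with the duality estimate of \cite{PS}. Both are carried by an implicit Euler scheme, solved in the unknown $A(U)$. The strategy suits the present problem because the duality estimate amounts to testing the equation against $\Delta^{-1}n$, which here is the electric potential.

The new ingredient is a pair of convex functions,
\begin{equation}\label{eq:z}
z_\pm(U):=n\,\theta^{k_\pm},\qquad k_\pm:=\tfrac12\Big(1+\gamma\pm\sqrt{(1+\gamma)^2+6}\Big).
\end{equation}
They are Riemann invariants of $\D A$. The use of such functions to build invariant regions is classical, see \cite{CCS} and, for cross diffusion, \cite{Kuf}. The point is that the field does not destroy these regions. At a maximum of $z_-$, the singular drift is absorbed jointly by the diffusion and the Joule heating. At a maximum of $z_+$, the Joule heating is absorbed by the electrostatic repulsion.

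\subsection{Assumptions}

\begin{itemize}
\item[\textbf{H1}] $\Omega$ is a smooth bounded connected open set. Its boundary is the union of two disjoint closed sets $\Gamma_D\ne\emptyset$ and $\Gamma_N$. Moreover $C\in L^\infty(\Omega)$, $n_D,V_D\in C^\infty(\oO)$ and $n_D>0$ on $\oO$.
\item[\textbf{H2}] $n^{in}\ge0$ and $\theta^{in}>0$, and $n^{in}$, $\theta^{in}$, $1/\theta^{in}$ belong to $L^\infty(\Omega)$.
\item[\textbf{H3}] $w\ge0$ is locally Lipschitz on $(0,\infty)$ and bounded on $[1,\infty)$, and $\inf_{(0,1]}w>0$.
\item[\textbf{H4}] $\liminf_{\theta\to0}\theta^{-\gamma}w(\theta)>2c_0$, where $c_0:=\|C\|_\infty/\lambda^2$.
\end{itemize}
A statement marked (\textbf{H}) uses all four assumptions. Note that \textbf{H4} follows from \textbf{H3} as soon as $\gamma>0$.

\subsection{Notations}

We write $Q_T:=(0,T)\times\Omega$. The space $W^{1,q}_D$ consists of the functions of $W^{1,q}(\Omega)$ vanishing on $\Gamma_D$, and $H^1_D:=W^{1,2}_D$. We denote by $V[n]$ the solution of \eqref{eq:V} with the boundary conditions \eqref{eq:bc}. For positive $U$ we set
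$$Y:=\nabla\log\theta,\qquad G:=\nabla\log g,\qquad Z:=\nabla\log h=G+Y.$$
The letter $K$ stands for a constant which may change from line to line.

The exponents $k_\pm$ are the roots of $2k^2-2(1+\gamma)k-3=0$. Since $k_+k_-=-\frac32$ and $\frac95<k_+<3$, we have
\begin{equation}\label{eq:k}
-\tfrac56<k_-<-\tfrac12,\qquad k_+>1+\gamma .
\end{equation}

\subsection{Main results}

\begin{definition}[Bounded weak solution]\label{def:weak}
A pair $(n,p)$ is a bounded weak solution of \eqref{eq:n}--\eqref{eq:bc} if the following holds for all $T>0$, with $V:=V[n]$.
\begin{itemize}
\item[(i)] $n,p\in L^\infty(Q_T)$ are nonnegative and vanish on the same set. Outside this set $\theta:=p/n$, and on it every expression $nf(\theta)$ is taken to be $0$.
\item[(ii)] $g-n_D$ and $h-n_D$ lie in $L^2(0,T;H^1_D)$, $J\in L^2(Q_T)$ and $n(1-\theta)w(\theta)\in L^1(Q_T)$.
\item[(iii)] For all $\psi\in C^1_c([0,T)\times\oO)$ vanishing on $\Gamma_D$,
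\begin{align}
\iint n\,\pa_t\psi+\int_\Omega n^{in}\psi(0)&=\iint J\cdot\nabla\psi,\label{eq:W1}\\
\iint p\,\pa_t\psi+\int_\Omega p^{in}\psi(0)&=\kappa\iint(\nabla h-g\nabla V)\cdot\nabla\psi+\tfrac23\mathcal J(\psi)-\iint\psi\, n(1-\theta)w(\theta),\label{eq:W2}
\end{align}
where $\mathcal J(\psi):=\iint\psi\,J\cdot\nabla V$.
\end{itemize}
\end{definition}

\begin{Theo}[\textbf{H}]\label{th:main}
Let $d\ge1$ and $\gamma\in[0,1]$. Then \eqref{eq:n}--\eqref{eq:bc} has a global bounded weak solution. For all $T>0$, the functions $n\theta^{k_-}$, $n\theta^{k_+}$ and $\nabla V$ are bounded on $Q_T$, and
\begin{multline}\label{eq:est}
\operatorname*{ess\,sup}_{(0,T)}\int_\Omega\big(n+p+V^2+|\nabla V|^2\big)\\
+\iint_{Q_T}\Big(gn+\frac g\theta|\nabla V|^2+\frac g{\theta^2}|\nabla V|^2+|\nabla\sqrt g|^2+\frac{n(1-\theta)^2}{\theta}w(\theta)\Big)\le K_T .
\end{multline}
The constant $K_T$ depends on $w$ only through a positive lower bound for $w$ on $(0,1]$.
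\end{Theo}

For $\gamma>0$, and in particular for the Lyumkis model, this involves no smallness condition. For the Chen model, \textbf{H4} reads $2\tau_0\|C\|_\infty<\lambda^2$. Our second result removes this restriction in the physical dimensions. As is customary for heat-conducting fluids, the energy equation is then written as the balance of total energy, that is, with
\begin{equation}\label{eq:Jcons}
\mathcal J(\psi)=-\frac{\lambda^2}2\iint|\nabla V|^2\pa_t\psi-\frac{\lambda^2}2\int_\Omega|\nabla V[n^{in}]|^2\psi(0)-\iint V\,\big(J-\lambda^2\nabla\pa_tV\big)\cdot\nabla\psi .
\end{equation}
The two expressions of $\mathcal J$ agree for bounded weak solutions (see Subsection \ref{sub:chen}).

\begin{Theo}\label{th:chen}
Let $d\le3$, $\gamma=0$, $w=1/\tau_0$ with $\tau_0>0$, and assume \textbf{H1} and \textbf{H2}. There exist $n,p\ge0$, with $p>0$ a.e.\ on $\{n>0\}$, such that for all $T>0$ and with $V:=V[n]$,
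\begin{gather*}
n\in L^2(Q_T),\qquad n-n_D\in L^{4/3}(0,T;W^{1,4/3}_D),\qquad p-n_D\in L^{17/16}(0,T;W^{1,17/16}_D),\\
V\in L^\infty(0,T;H^1),\qquad J:=\nabla n-\frac{n^2}p\nabla V\in L^{4/3}(Q_T),\qquad \nabla\pa_tV\in L^{4/3}(Q_T),
\end{gather*}
where $n^2/p:=0$ on $\{n=0\}$. They satisfy \eqref{eq:W1}--\eqref{eq:W2} with $g=n$, $h=p$, the relaxation term $(n-p)/\tau_0$, and $\mathcal J$ given by \eqref{eq:Jcons}.
\end{Theo}

\begin{remark}
The data $n_D$ and $V_D$ need not be close to thermal equilibrium, and the initial density may vanish. The proofs apply without change to the planar diode $\Omega=\mathbb T^{d-1}\times(0,1)$.

We do not treat contacts which touch the insulating boundary. This geometry is allowed in \cite{ZJ}, where there is no field, but it makes $\nabla V$ unbounded. We claim neither uniqueness nor absence of vacuum.
\end{remark}

\subsection{Structure of the paper}

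Section \ref{sec:scheme} introduces the scheme and proves that it has solutions, with uniform bounds. It relies on Proposition \ref{prop:max}, which is established independently in Section \ref{sec:entropy} together with the entropy identities. Both theorems are proved in Section \ref{sec:global}. The Appendix collects the standard tools.

\section{Semi-discrete scheme}\label{sec:scheme}

In Sections \ref{sec:scheme} and \ref{sec:entropy} the doping $C$ is smooth, and the uniform constants depend on it only through an upper bound for $\|C\|_\infty$. For $\eta\in(0,1]$, a positive $U$ and $V=V[n]$, we set
$$E:=\frac{\nabla V}{\theta+\eta},\qquad \chi:=\frac\theta{\theta+\eta},\qquad J:=\nabla g-gE,\qquad w_\eta:=\min(w,1/\eta),$$
$$\cL(U):=\Big(\dv J,\ \ \kappa\dv(\nabla h-hE)-\tfrac23\theta J\cdot E+n(1-\theta)w_\eta(\theta)\Big).$$
Given a time step $\tau>0$, the scheme is
\begin{equation}\label{eq:scheme}
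\frac{U^\ell-U^{\ell-1}}\tau=\cL(U^\ell)\ \text{ in }\Omega,\qquad U^\ell=U_D:=(n_D,n_D)\ \text{ on }\Gamma_D,\qquad\pa_\nu A(U^\ell)=0\ \text{ on }\Gamma_N.
\end{equation}

\begin{definition}[Strong solution]
A strong solution of \eqref{eq:scheme} is a function $U^\ell\in C^2(\oO)^2$, with positive components on $\oO$, which satisfies \eqref{eq:scheme} pointwise.
\end{definition}

Below, $\eta_0$, $K_-$ and $K_+(\cdot)$ are given by Proposition \ref{prop:max}.

\begin{Theo}[\textbf{H}]\label{th:scheme}
Let $T>0$ and $M_0\ge\max(1,\|n_D\|_\infty)$. There exist $\tau_T>0$ and $M_T$ with the following property. If $\tau\le\tau_T$, $\eta\le\eta_0$ and $U^0\in C^1(\oO)^2$ is positive with $z_\pm(U^0)\le M_0$, then \eqref{eq:scheme} has strong solutions $(U^\ell)_{1\le\ell\le T/\tau}$. Every such family satisfies
\begin{equation}\label{eq:Linf}
z_-(U^\ell)+z_+(U^\ell)+|\nabla V[n^\ell]|\le M_T\quad\text{on }\oO .
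\end{equation}
\end{Theo}

\begin{remark}\label{rem:K}
The set $\mathcal K_M:=\{U:z_\pm(U)\le M\}\cup\{0\}$ is compact, and it meets the axes only at the origin. For $k_-<k<k_+$, the function $n\theta^k$ is bounded by $M$ on $\mathcal K_M$ and tends to $0$ at the origin. By \eqref{eq:k} this applies to $n$, $p$, $g$ and $h$. Hence $A$, extended by $A(0)=0$, is a homeomorphism from $\mathcal K_M$ onto its image, and $g$ vanishes on $\mathcal K_M$ only at the origin.
\end{remark}

\subsection{Existence theory for the scheme}

We consider one step, and write $U$ and $U'$ for $U^\ell$ and $U^{\ell-1}$.

\subsubsection{Fixed point}

The map $A$ is a diffeomorphism of $(0,\infty)^2$, and $\mathcal N(U):=\cL(U)-\Delta A(U)$ involves only first derivatives of $U$. Let $A_*:=A(1,1)$. For $s\in[0,1]$ and a positive $a\in C^1(\oO)^2$, put $U:=A^{-1}(a)$ and let $\mathcal T_s(a):=b$ solve
$$b-\Delta b=(1-s)A_*+s\Big[a+\mathcal N(U)-\frac{U-U'}\tau\Big],\qquad b=A(U_D)\text{ on }\Gamma_D,\qquad\pa_\nu b=0\text{ on }\Gamma_N.$$
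By Lemma \ref{lem:ell}, $\mathcal T$ is continuous and compact from $[0,1]\times\overline{\mathcal O}$ to $C^1(\oO)^2$, for every set
$$\mathcal O=\{a:\ \|a\|_{C^1}<R,\ \min a_1>\delta,\ \min a_2>\delta\},\qquad R,\delta>0 .$$
The same lemma shows that positive fixed points are of class $C^2(\oO)$. They satisfy
\begin{equation}\label{eq:homot}
(1-s)\big[A(U)-A_*-\Delta A(U)\big]+s\Big[\frac{U-U'}\tau-\cL(U)\Big]=0 .
\end{equation}

\subsubsection{Estimates on fixed points}

\begin{lem}[\textbf{H}]\label{lem:step}
Let $M'_\pm\ge\max(1,\|n_D\|_\infty,\|z_\pm(U')\|_\infty)$. Assume that $K_-\tau<1$, and that for some $M$,
$$\frac{M'_-}{1-K_-\tau}\le M\le M'_+,\qquad K_+(M)\tau<1 .$$
Then every positive fixed point of $\mathcal T_s$ satisfies
$$z_-(U)\le\frac{M'_-}{1-K_-\tau},\qquad z_+(U)\le\frac{M'_+}{1-K_+(M)\tau}.$$
\end{lem}

\begin{proof}
Suppose that the first bound fails, and let $x_0$ be a maximum point of $z_-(U)$. Since $z_-(U)=n_D$ on $\Gamma_D$, we have $x_0\notin\Gamma_D$. Take the inner product of \eqref{eq:homot} with $\D z_-(U)$ at $x_0$. The first bracket gives a positive number, by Proposition \ref{prop:max}(i). By convexity of $z_-$ and Proposition \ref{prop:max}(ii), the second gives at least
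$$\frac{z_-(U)-M'_-}\tau-K_-z_-(U)>0 .$$
This is a contradiction. We now know that $z_-(U)\le M$, so the same argument applies to $z_+$, using Proposition \ref{prop:max}(iii).
\end{proof}

\begin{lem}[\textbf{H}]\label{lem:pos}
Under the assumptions of Lemma \ref{lem:step}, there exist $R,\delta>0$, independent of $s$, such that all positive fixed points of $\mathcal T_s$ lie in $\mathcal O$.
\end{lem}

\begin{proof}
The constants in this proof may depend on $\tau$, $\eta$ and $U'$. By Lemma \ref{lem:step}, $U$ takes its values in a fixed set of the form described in Remark \ref{rem:K}. Hence $a=A(U)$, $\nabla V$ and $\Delta V$ are bounded. We have
$$\nabla\frac g{\theta+\eta}=\frac{(2\theta+\eta)\nabla g-\nabla h}{(\theta+\eta)^2},\qquad hE=g\nabla V-\eta gE,\qquad\theta E=\chi\nabla V.$$
It follows that
\begin{equation}\label{eq:N}
|\mathcal N_1(U)|\le K(|a|+|\nabla a|),\qquad|\mathcal N_2(U)|\le K(1+|\nabla a|).
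\end{equation}
Fix $q>d$. Lemma \ref{lem:ell} and the inequality $\|\nabla a\|_q\le\varepsilon\|a\|_{W^{2,q}}+K_\varepsilon\|a\|_q$ bound $a$ in $W^{2,q}$. This provides $R$.

By Remark \ref{rem:K}, it remains to bound $g=a_1$ from below. Suppose that $a^m$ are fixed points, for parameters $s_m$, with $\min g^m=g^m(x_m)\to0$. After extraction, $a^m\to a$ in $C^1(\oO)$, $s_m\to s$ and $x_m\to x_0\notin\Gamma_D$. By Remark \ref{rem:K}, $U^m(x_m)\to0$ and $a(x_0)=0$. Both components of $a$ are nonnegative and satisfy the Neumann condition on $\Gamma_N$, so $\nabla a(x_0)=0$. Thus \eqref{eq:N} gives $\mathcal N_1(U^m)(x_m)\to0$, and the first component of \eqref{eq:homot} yields
$$\Delta g^m(x_m)\longrightarrow-(1-s)-s\,n'(x_0)/\tau<0 .$$
But $\Delta g^m(x_m)\ge0$ by Lemma \ref{lem:max}, a contradiction.
\end{proof}

\subsubsection{End of the proof of Theorem \ref{th:scheme}}

The map $\mathcal T_0$ is constant, and its value is positive by the maximum principle. This value is a fixed point, so it lies in $\mathcal O$. By Lemmas \ref{lem:pos} and \ref{lem:LS}, $\mathcal T_1$ has a fixed point, which gives a strong solution.

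Set $M:=M_0e^{2K_-T}$, and choose $\tau_T$ such that $\tau_T\max(K_-,K_+(M))\le\frac12$. By induction, the step can be repeated while $\ell\tau\le T$, and Lemma \ref{lem:step} gives, for any family of strong solutions,
$$z_-(U^\ell)\le M_0(1-K_-\tau)^{-\ell}\le M,\qquad z_+(U^\ell)\le M(1-K_+(M)\tau)^{-\ell}\le Me^{2K_+(M)T}.$$
Thus $n^\ell$ is bounded, and so is $\nabla V[n^\ell]$ by Lemma \ref{lem:ell}. \qed

\subsection{Duality estimate for the scheme}

Let $V^\ell:=V[n^\ell]$ and $\mathcal E^\ell:=\frac{\lambda^2}2\|\nabla(V^\ell-V_D)\|_2^2$. We shall use repeatedly that
\begin{equation}\label{eq:poisson}
\lambda^2\int_\Omega\nabla V\cdot\nabla\varphi=-\int_\Omega(n-C)\varphi\qquad\text{for }\varphi\in H^1_D .
\end{equation}
Quantities without an index are evaluated at step $\ell$.

\begin{lem}\label{lem:dual}
Strong solutions of \eqref{eq:scheme} satisfy, with $K$ independent of $\tau$, $\eta$ and $w$,
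\begin{gather}
\mathcal E^\ell-\mathcal E^{\ell-1}\le\tau\int_\Omega J\cdot\nabla(V-V_D),\label{eq:dual1}\\
\mathcal E^\ell-\mathcal E^{\ell-1}+\tau\int_\Omega\Big(\frac{gn}{\lambda^2}+\frac{g|\nabla V|^2}{\theta+\eta}\Big)\le K\tau\int_\Omega\big(1+n+g+|J|+|\nabla V|\big).\label{eq:dual2}
\end{gather}
\end{lem}

\begin{proof}
By convexity and \eqref{eq:poisson},
$$\mathcal E^\ell-\mathcal E^{\ell-1}\le\lambda^2\int_\Omega\nabla(V^\ell-V^{\ell-1})\cdot\nabla(V^\ell-V_D)=-\int_\Omega(n^\ell-n^{\ell-1})(V^\ell-V_D).$$
Since $n^\ell-n^{\ell-1}=\tau\dv J$ and $J\cdot\nu=0$ on $\Gamma_N$, we get \eqref{eq:dual1}. Next, \eqref{eq:poisson} with $\varphi=g-n_D$ gives
$$\int_\Omega J\cdot\nabla V=\int_\Omega\nabla n_D\cdot\nabla V-\frac1{\lambda^2}\int_\Omega(g-n_D)(n-C)-\int_\Omega\frac{g|\nabla V|^2}{\theta+\eta},$$
and \eqref{eq:dual2} follows.
\end{proof}

\section{The entropy structure}\label{sec:entropy}

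\subsection{A simple specific example}

The mechanism is easiest to see for $\gamma=0$. Consider a smooth positive solution of \eqref{eq:n}--\eqref{eq:V}, and put $E=\nabla V/\theta$. At an interior maximum point of $n/\theta=n^2/p$ we have $\nabla\log n=Y$, and the equations give
$$\pa_t\log\frac n\theta\le-2|Y|^2+\frac53Y\cdot E-\frac23|E|^2+\frac1\theta\Big(\frac{C-n}{\lambda^2}-(1-\theta)w\Big).$$
The term $-2|Y|^2$ comes from the diffusion, and $-\frac23|E|^2$ from the Joule heating. Together they absorb the cross term, because $\frac{25}9<\frac{16}3$. So $n/\theta$ is controlled, without any bound on the field, provided that the relaxation dominates the doping at low temperature. For $\gamma>0$ the diffusion matrix is no longer diagonal, and the exponent of $\theta$ is dictated by its left eigenvectors.

\subsection{The general structure}

For $k\notin[0,1]$, the function $n\theta^k=n\,(p/n)^k$ is convex in $U$, being the perspective of a convex function. In particular $z_\pm$ are convex.

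\begin{Propo}[\textbf{H}]\label{prop:max}
There exist $\eta_0\in(0,1]$, $K_->0$ and a function $M\mapsto K_+(M)>0$ with the following property. Let $\eta\le\eta_0$, and let $U\in C^2(\oO)^2$ be positive with $\pa_\nu A(U)=0$ on $\Gamma_N$. Let $z$ be $z_-$ or $z_+$, and assume that $z(U)$ attains its maximum at $x_0\notin\Gamma_D$. Then, at $x_0$:
\begin{itemize}
\item[(i)] if $z(U)>1$, then $\D z(U)\cdot\big(A(U)-A_*-\Delta A(U)\big)>0$;
\item[(ii)] if $z=z_-$, then $\D z(U)\cdot\cL(U)\le K_-z(U)$;
\item[(iii)] if $z=z_+$ and $\|z_-(U)\|_\infty\le M\le z_+(U(x_0))$, then $\D z(U)\cdot\cL(U)\le K_+(M)\,z(U)$.
\end{itemize}
\end{Propo}

\begin{proof}
Write $z=n\theta^k$ and $\mu:=1-k+k\kappa=1+\frac23\gamma k$. By \eqref{eq:k}, $\mu>0$, and $\mu\le1$ when $k=k_-$. The equation satisfied by $k$ gives
\begin{equation}\label{eq:alg}
\mu(k-\gamma)=k\kappa,\qquad k(k-\gamma)=k+\tfrac32 .
\end{equation}
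By Lemma \ref{lem:max}, $\nabla[z(U)]=0$ and $\Delta[z(U)]\le0$ at $x_0$.

\medskip\noindent\emph{Step 1. Proof of (i).} We have $z=\zeta\circ A$, where $\zeta(g,\kappa h):=g^{1-l}h^l$ and $l:=k-\gamma\notin[0,1]$. The function $\zeta$ is convex. From $\mu l=k\kappa$ and $\mu(1-l)=1-k$ we obtain
$$\D z(U)=z\Big(\frac{1-k}n,\frac kp\Big)=\mu\theta^\gamma\,\D\zeta(A(U)).$$
By convexity, $\D\zeta\cdot(A(U)-A_*)\ge z-1$ and $\D\zeta\cdot\Delta A(U)\le\Delta[z(U)]\le0$. This proves (i).

\medskip\noindent\emph{Step 2. The main identity.} Let $\mathcal M:=\D z\cdot\cL/z=(1-k)\cL_1/n+k\cL_2/p$. Since $J=g(G-E)$ and $\nabla h-hE=h(Z-E)$,
\begin{align*}
\cL_1/n&=\theta^\gamma\big[\dv(G-E)+G\cdot(G-E)\big],\\
\cL_2/p&=\theta^\gamma\big[\kappa\dv(Z-E)+\kappa Z\cdot(Z-E)-\tfrac23(G-E)\cdot E\big]+(1-\theta)w_\eta/\theta .
\end{align*}
By \eqref{eq:alg} and the Poisson equation, we have on $\oO$
$$(1-k)G+k\kappa Z=\mu\nabla\log z,\qquad\dv E=\frac{n-C}{\lambda^2(\theta+\eta)}-\chi\,Y\cdot E .$$
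At $x_0$ we get $G=-(k-\gamma)Y$ and $k\kappa Z=-(1-k)G$. Therefore
$$(1-k)G\cdot(G-E)+k\kappa Z\cdot(Z-E)=k\kappa Z\cdot Y=-(k-1)(k-\gamma)|Y|^2 .$$
Collecting terms, and using $\Delta\log z\le0$, we find at $x_0$
\begin{equation}\label{eq:M}
\mathcal M\le\theta^\gamma\,\mathcal Q+\mu\theta^\gamma\frac{C-n}{\lambda^2(\theta+\eta)}+k\frac{1-\theta}\theta w_\eta ,
\end{equation}
where
$$\mathcal Q:=-(k-1)(k-\gamma)|Y|^2+b\,Y\cdot E+\tfrac23k|E|^2,\qquad b:=\mu\chi+\tfrac23k(k-\gamma).$$
For both roots, $(k-1)(k-\gamma)>0$ and $0<b\le\mu+\frac23k(k-\gamma)=1+\frac23k^2$.

\medskip\noindent\emph{Step 3. Proof of (ii).} Let $k=k_-$. By \eqref{eq:k}, $b<\frac32$. By \eqref{eq:k} and \eqref{eq:alg},
$$4(k-1)(k-\gamma)\cdot\tfrac23|k|=\tfrac83(1-k)\big(k+\tfrac32\big)>\tfrac83>b^2 .$$
Hence $\mathcal Q\le0$, and \eqref{eq:M} gives
$$\mathcal M\le\theta^{-1}\big[c_0\theta^\gamma-|k|(1-\theta)w_\eta(\theta)\big].$$
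By \textbf{H4} there is $\theta_0\in(0,1)$ such that $(1-\theta)w(\theta)\ge2c_0\theta^\gamma$ on $(0,\theta_0]$. If $2c_0\eta_0\le1-\theta_0$, the same holds for $w_\eta$. Since $|k|>\frac12$, we get $\mathcal M\le0$ when $\theta\le\theta_0$. When $\theta\ge\theta_0$, we get $\mathcal M\le c_0\theta_0^{\gamma-1}+\sup_{[1,\infty)}w$.

\medskip\noindent\emph{Step 4. Proof of (iii).} Let $k=k_+$. At $x_0$ we have $z_+\ge z_-$, that is, $\theta\ge1$. So the last term of \eqref{eq:M} is nonpositive, and $\theta+\eta\le2\theta$. By Young's inequality, $\mathcal Q\le K|E|^2\le K\theta^{-2}|\nabla V|^2$.

Put $S:=k_+-k_-=\sqrt{(1+\gamma)^2+6}$ and $\sigma:=-k_-/S$. Then $0<2\sigma<1$ and $n=z_+^\sigma z_-^{1-\sigma}$. Thus $\|n\|_\infty\le M^{1-\sigma}z_+(U(x_0))^\sigma$, and Lemma \ref{lem:ell} bounds $\nabla V$ accordingly. We obtain at $x_0$
$$\mathcal M\le K_M\big(1+\theta^{\gamma-2}z_+^{2\sigma}\big)-\frac\mu{2\lambda^2}\,n\theta^{\gamma-1}.$$
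Using $2\sigma k_+=3/S$ and $2\sigma=1-(1+\gamma)/S$, we compute
$$\theta^{\gamma-2}z_+^{2\sigma}=(n\theta^{\gamma-1})^{2\sigma}\,\theta^{(2+\gamma^2-S)/S}.$$
The last exponent is negative, because $S^2-(2+\gamma^2)^2=3+2\gamma-3\gamma^2-\gamma^4>0$ on $[0,1]$. Since $\theta\ge1$ and $2\sigma<1$,
$$\mathcal M\le\sup_{y\ge0}\Big[K_M(1+y^{2\sigma})-\frac\mu{2\lambda^2}y\Big]=:K_+(M)<\infty .\qedhere$$
\end{proof}

Gradient estimates come from two further convex functions:
$$\Phi_0(U):=n\log\frac n{n_D}-n+n_D+\frac32n(\theta-1-\log\theta)\ge0,\qquad\Phi_1(U):=\big(n\theta^{1+\gamma/2}\big)^2 .$$
The first is the physical relative entropy, used in \cite{DGJ}. The second belongs to the family $n^{2-b}p^b$ introduced in \cite{ZJ}.

\begin{Propo}\label{prop:ent}
Let $U\in C^2(\oO)^2$ be positive and satisfy the boundary conditions of \eqref{eq:scheme}. Then
\begin{equation}\label{eq:ent0}
\int_\Omega\D\Phi_0(U)\cdot\cL(U)=-\mathcal D+\int_\Omega J\cdot(\nabla\log n_D-\chi\nabla V),
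\end{equation}
where
$$\mathcal D:=\int_\Omega\Big(\frac{|J|^2}g+\frac32\kappa g|Y|^2+\frac32\frac{n(1-\theta)^2}\theta w_\eta\Big).$$
If moreover $z_\pm(U)\le M$ and $|\nabla V|\le M$, then, with $K_M$ independent of $\eta$,
\begin{equation}\label{eq:ent1}
\int_\Omega\big(\D\Phi_1(U)-\D\Phi_1(U_D)\big)\cdot\cL(U)\le-\int_\Omega|\nabla h|^2+K_M\int_\Omega\big(1+|J|+n|1-\theta|w_\eta\big).
\end{equation}
\end{Propo}

\begin{proof}
The multipliers vanish on $\Gamma_D$ and the normal fluxes vanish on $\Gamma_N$, so no boundary term appears. We have
$$\D\Phi_0=\Big(\log\frac n{n_D}-\frac32\log\theta,\ \frac32\Big(1-\frac1\theta\Big)\Big),\qquad\nabla h-hE=\theta(J+gY).$$
The left-hand side of \eqref{eq:ent0} therefore equals
$$-\int_\Omega\Big[J\cdot\big(\nabla\log n-\tfrac32Y-\nabla\log n_D\big)+\tfrac32\kappa Y\cdot(J+gY)+(\theta-1)J\cdot E+\tfrac32\frac{n(1-\theta)^2}\theta w_\eta\Big].$$
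Since $\frac32\kappa-\frac32=\gamma$ and $\nabla\log n+\gamma Y-E=J/g$, this is \eqref{eq:ent0}.

Next, $\D\Phi_1=(-\gamma h\theta,(2+\gamma)h)$. The left-hand side of \eqref{eq:ent1} equals
\begin{multline*}
\gamma\int_\Omega\nabla(h\theta-n_D)\cdot J-(2+\gamma)\kappa\int_\Omega\nabla(h-n_D)\cdot(\nabla h-hE)\\
+(2+\gamma)\int_\Omega(h-n_D)\Big(n(1-\theta)w_\eta-\tfrac23\chi J\cdot\nabla V\Big).
\end{multline*}
Here
$$\nabla(h\theta)\cdot J=h^2(Z+Y)\cdot(Z-Y-E)=|\nabla h|^2-h^2|Y|^2-(\nabla h+hY)\cdot hE .$$
The functions $h$ and $hE=\chi g\nabla V$ are bounded, and $(2+\gamma)\kappa-\gamma\ge2$. Young's inequality gives \eqref{eq:ent1}.
\end{proof}

\section{Global weak solutions}\label{sec:global}

Theorem \ref{th:main} is proved in Subsections \ref{sub:scheme} to \ref{sub:limit}, and Theorem \ref{th:chen} in Subsection \ref{sub:chen}.

\subsection{Scheme}\label{sub:scheme}

Choose smooth functions $C_N$, $n^0_N>0$ and $\theta^0_N>0$ on $\oO$ converging a.e.\ to $C$, $n^{in}$ and $\theta^{in}$. We require that $\|C_N\|_\infty\le\|C\|_\infty$, and that $n^0_N$, $\theta^0_N$ and $1/\theta^0_N$ be uniformly bounded. Then $z_\pm(U^0_N)\le M_0$ for some $M_0$.

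Let $\eta=\eta(N)\to0$ and $\tau=\tau(N)\to0$, with $1/\tau$ an integer and $\tau$ so small that Theorem \ref{th:scheme} applies up to time $N$. We denote by $U^N$ the step function equal to $U^\ell$ on $((\ell-1)\tau,\ell\tau]$, and similarly for the other quantities.

From now on $T$ is a fixed integer and $N$ is large. Then \eqref{eq:Linf} holds on $Q_T$, with $M_T$ independent of $N$.

\subsection{Uniform estimates}

\begin{Propo}[\textbf{H}]\label{prop:unif}
For $N$ large enough,
\begin{equation}\label{eq:unif}
\sup_{(0,T)}\Big(\int_\Omega(n^N+p^N)+\|V^N\|_{H^1}^2\Big)+\int_0^T\mathcal D^N+\iint_{Q_T}\Big(gn+\frac{g|\nabla V|^2}{\theta+\eta}+g|E|^2+\frac{|\nabla g|^2}g\Big)^N\le K_T,
\end{equation}
where $K_T$ depends on $w$ only through a positive lower bound on $(0,1]$. Moreover, $\nabla g^N$, $\nabla h^N$ and $J^N$ are bounded in $L^2(Q_T)$.
\end{Propo}

\begin{proof}
\emph{Step 1. Free energy.} Let $\mathcal F^\ell:=\int_\Omega\Phi_0(U^\ell)+\mathcal E^\ell$. We have $g\le n+p$ and $\theta\le2+2(\theta-1-\log\theta)$. With Poincar\'e's inequality, this gives
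\begin{equation}\label{eq:coer}
\int_\Omega(n+p+g)+\|V\|_{H^1}^2\le K(1+\mathcal F^\ell).
\end{equation}
By convexity of $\Phi_0$, \eqref{eq:ent0} and \eqref{eq:dual1},
\begin{align*}
\frac{\mathcal F^\ell-\mathcal F^{\ell-1}}\tau+\mathcal D&\le\int_\Omega J\cdot\big(\nabla(\log n_D-V_D)+(1-\chi)\nabla V\big)\\
&\le\frac12\mathcal D+K\int_\Omega g+\int_\Omega(1-\chi)^2g|\nabla V|^2 .
\end{align*}
Since $0<\gamma-k_-<2$, estimate \eqref{eq:Linf} gives
\begin{equation}\label{eq:eta}
(1-\chi)^2g|\nabla V|^2\le M_T^3\,\frac{\theta^{\gamma-k_-}\eta^2}{(\theta+\eta)^2}\le M_T^3\,\eta^{\gamma-k_-}.
\end{equation}
This is at most $1$ for large $N$. The discrete Gronwall lemma then bounds $\max_\ell\mathcal F^\ell+\sum_\ell\tau\mathcal D^\ell$ by a constant which does not depend on $w$.

\medskip\noindent\emph{Step 2. Duality.} We sum \eqref{eq:dual2} over $\ell$, and use \eqref{eq:coer} and $\int_\Omega|J|\le\mathcal D+\int_\Omega g$. This bounds the integrals of $gn$ and of $g|\nabla V|^2/(\theta+\eta)$.

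\medskip\noindent\emph{Step 3. Separation of drift and diffusion.} As in the drift-diffusion theory, the cross term $\nabla g\cdot E$ is handled with the Poisson equation. Apply \eqref{eq:poisson} to $\varphi=\frac g{\theta+\eta}-\frac{n_D}{1+\eta}$. Since
$$\nabla\frac g{\theta+\eta}\cdot\nabla V=J\cdot E+g|E|^2-\chi g\,Y\cdot E,$$
and since the term $-gn/(\theta+\eta)$ has the right sign, we get
$$\int_\Omega g|E|^2\le\int_\Omega\big(|J|+g|Y|\big)|E|+K\int_\Omega\Big(1+n+|\nabla V|+\frac g{\theta+\eta}\Big).$$
For $\theta\ge\frac12$ we have $g/(\theta+\eta)\le2n$. For $\theta\le\frac12$ we have $g/(\theta+\eta)\le Kn(1-\theta)^2w_\eta/\theta$, by the lower bound on $w$. Hence $\int_\Omega g|E|^2\le K(1+\mathcal F^\ell+\mathcal D)$. As $|\nabla g|^2/g\le2|J|^2/g+2g|E|^2$, this completes the proof of \eqref{eq:unif}. Since $g^N$ is bounded, $\nabla g^N$ and $J^N$ are bounded in $L^2(Q_T)$.

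\medskip\noindent\emph{Step 4. The gradient of $h$.} For $0<\delta\le\frac12$, the bound on $\mathcal D$ and \textbf{H3} give
\begin{equation}\label{eq:relax}
\iint_{\{\theta<\delta\}}n|1-\theta|w_\eta\le K_T\,\delta,\qquad n|1-\theta|w_\eta\le K_\delta(n+p)\ \text{ on }\{\theta\ge\delta\}.
\end{equation}
In particular the relaxation term is bounded in $L^1(Q_T)$. The function $\Phi_1(U)-\D\Phi_1(U_D)\cdot U$ is convex in $U$, and bounded by Remark \ref{rem:K}. Summing \eqref{eq:ent1} over $\ell$ thus bounds $\nabla h^N$ in $L^2(Q_T)$.
\end{proof}

\subsection{Passage to the limit}\label{sub:limit}

The functions $U^N$ take their values in $\mathcal K_{M_T}$. By Remark \ref{rem:K}, for each $\varepsilon>0$ there is $K_\varepsilon$ such that
$$|U-\tilde U|\le\varepsilon+K_\varepsilon|A(U)-A(\tilde U)|\qquad\text{on }\mathcal K_{M_T}.$$
Since $\nabla A(U^N)$ is bounded in $L^2(Q_T)$, the space translates of $U^N$ satisfy condition (a) of Lemma \ref{lem:comp}. All fluxes and sources in \eqref{eq:scheme} are bounded in $L^1(Q_T)$, which gives condition (b).

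After a diagonal extraction, we therefore have for every $T$:
\begin{itemize}
\item $U^N\to U$ a.e.\ and boundedly on $Q_T$, with $U\in\mathcal K_{M_T}$ a.e.;
\item $g^N\to g$ and $h^N\to h$, a.e.\ and weakly in $L^2(0,T;H^1)$, so that $g=h=n_D$ on $\Gamma_D$;
\item $\nabla V^N\to\nabla V[n]$, a.e.\ and boundedly, by Lemma \ref{lem:ell}.
\end{itemize}
On $\{n>0\}$ we also have $\theta^N\to\theta\in(0,\infty)$ a.e. On $\{n=0\}$, the functions $p$, $g$ and $h$ vanish. It remains to identify the terms which involve $\eta$.

\medskip

The drift $g^NE^N$ is bounded in $L^2(Q_T)$, and converges a.e.\ on $\{n>0\}$ to $(g/\theta)\nabla V$. On the complement,
$$\iint_{\{n=0\}}g^N|E^N|\le K_T^{1/2}\Big(\iint_{\{n=0\}}g^N\Big)^{1/2}\longrightarrow0 .$$
Hence $J^N\rightharpoonup J=\nabla g-(g/\theta)\nabla V$ in $L^2(Q_T)$.

By \eqref{eq:eta}, $(1-\chi^N)\sqrt{g^N}\,\nabla V^N\to0$ uniformly. So $h^NE^N=\chi^Ng^N\nabla V^N\to g\nabla V$ in $L^2(Q_T)$. Also $(1-\chi^N)J^N\cdot\nabla V^N\to0$ in $L^1(Q_T)$, because $J^N/\sqrt{g^N}$ is bounded in $L^2(Q_T)$. The Joule term $\chi^NJ^N\cdot\nabla V^N$ thus converges weakly in $L^1(Q_T)$ to $J\cdot\nabla V$.

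By \eqref{eq:relax}, the relaxation term is equi-integrable and tends to $0$ in $L^1(\{n=0\})$. It converges a.e.\ on $\{n>0\}$. By Vitali's theorem, it converges in $L^1(Q_T)$ to $n(1-\theta)w(\theta)$.

\medskip

We now multiply \eqref{eq:scheme} by $\tau\psi(\ell\tau,\cdot)$, integrate, sum by parts in $\ell$ and let $N\to\infty$. This gives \eqref{eq:W1}--\eqref{eq:W2}. Estimate \eqref{eq:est} follows from \eqref{eq:unif} by Fatou's lemma and, for $\nabla\sqrt g$, by weak lower semicontinuity. Theorem \ref{th:main} is proved. \qed

\subsection{The Chen model with arbitrary doping}\label{sub:chen}

\emph{Proof of Theorem \ref{th:chen}.} For $j>2+2c_0$, the function
$$w_j(\theta):=\frac1{\tau_0}+j(1-j\theta)_+$$
satisfies \textbf{H3} and \textbf{H4}. Let $(n_j,p_j)$ be the solution given by Theorem \ref{th:main}. Its $L^\infty$ bounds depend on $j$, but \eqref{eq:est} does not, since $w_j\ge1/\tau_0$. We omit the index $j$ in Steps 1 to 3.

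\medskip\noindent\emph{Step 1. The density.} The duality term $gn=n^2$ in \eqref{eq:est} bounds $n$ in $L^2(Q_T)$. The functions
$$\nabla n=2\sqrt n\,\nabla\sqrt n\qquad\text{and}\qquad\frac n\theta\nabla V=\sqrt n\,\frac{\sqrt n\,\nabla V}\theta$$
are then bounded in $L^{4/3}(Q_T)$, and so is $J$. Estimate \eqref{eq:est} also bounds $n/\theta$ in $L^1(Q_T)$, and gives
\begin{equation}\label{eq:relj}
\Big\|n(1-\theta)w_j(\theta)-\frac{n-p}{\tau_0}\Big\|_{L^1(Q_T)}\le\iint_{\{\theta<1/j\}}n(1-\theta)w_j(\theta)\le\frac{2K_T}j .
\end{equation}

\medskip\noindent\emph{Step 2. The energy.} We adapt the argument of Boccardo and Gallou\"et \cite{BG}. Since $\nabla n\cdot\nabla V=\dv(n\nabla V)-n\Delta V$ and $\pa_\nu V=0$ on $\Gamma_N$, identity \eqref{eq:W2} is the weak form of
$$\pa_tp=\dv\big(\nabla p-\tfrac53n\nabla V\big)+f,\qquad f:=\frac23\Big(n\Delta V+\frac n\theta|\nabla V|^2\Big)+n(1-\theta)w_j(\theta).$$
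By \eqref{eq:est} and \eqref{eq:relj}, $f$ is bounded in $L^1(Q_T)$ uniformly in $j$. For fixed $j$ it lies in $L^2(Q_T)$, so that $\pa_tp\in L^2(0,T;(H^1_D)')$.

We may therefore test with $\phi(p-n_D)$, where $\phi(s):=\int_0^s(1+|r|)^{-5/4}\,dr$. The function $\phi$ is bounded, and $\phi'(p-n_D)$ is comparable to $(1+p)^{-5/4}$. With Young's inequality, we obtain
$$\iint_{Q_T}\frac{|\nabla p|^2}{(1+p)^{5/4}}\le K\Big(1+\|f\|_{L^1(Q_T)}+\iint_{Q_T}\frac{n^2|\nabla V|^2}{1+p}\Big).$$
The last integrand is at most $(n/\theta)|\nabla V|^2$, which is controlled by \eqref{eq:est}. Hence $v:=(1+p)^{3/8}$ is bounded in $L^2(0,T;H^1)$, and so in $L^2(0,T;L^6)$ because $d\le3$. H\"older's inequality gives
$$\int_\Omega(1+p)^{17/12}\le\|v\|_6^2\,\|1+p\|_1^{2/3}.$$
Thus $p$ is bounded in $L^{17/12}(Q_T)$, and $\nabla p=\frac83(1+p)^{5/8}\nabla v$ is bounded in $L^{17/16}(Q_T)$.

\medskip\noindent\emph{Step 3. The Joule term.} For fixed $j$ we have $J\in L^2(Q_T)$. By \eqref{eq:W1} and \eqref{eq:poisson}, $\pa_tV\in L^2(0,T;H^1_D)$, $V(0)=V[n^{in}]$, and for a.e.\ $t$
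$$\int_\Omega\big(J-\lambda^2\nabla\pa_tV\big)\cdot\nabla\varphi=0\qquad\text{for all }\varphi\in H^1_D .$$
Taking $\varphi=\psi V$ and integrating by parts in time shows that $\iint\psi J\cdot\nabla V$ equals the right-hand side of \eqref{eq:Jcons}. This computation is valid for any bounded weak solution. By Lemma \ref{lem:ell} and Step 1, $\nabla\pa_tV$ is bounded in $L^{4/3}(Q_T)$ uniformly in $j$.

\medskip\noindent\emph{Step 4. The limit $j\to\infty$.} By Steps 1 and 2, Lemma \ref{lem:comp} applies to $n_j$ and $p_j$. After a diagonal extraction, $n_j\to n$ a.e., strongly in $L^{3/2}(Q_T)$ and weakly in $L^2(Q_T)$, while $p_j\to p$ a.e.\ and in $L^1(Q_T)$. The gradients converge weakly, so the Dirichlet conditions are preserved.

Lemma \ref{lem:ell} gives $V_j\to V[n]$ in $L^{3/2}(0,T;W^{2,3/2})\subset L^{3/2}(0,T;H^1)$. Since $V_j$ is bounded in $L^\infty(0,T;H^1)$, the convergence holds in $L^4(0,T;H^1)\subset L^4(Q_T)$.

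Fatou's lemma, applied to $n_j^2/p_j$, shows that $p>0$ a.e.\ on $\{n>0\}$. The drift is then identified as in Subsection \ref{sub:limit}, by treating $\{n>0\}$ and $\{n=0\}$ separately. So $J_j\rightharpoonup\nabla n-(n^2/p)\nabla V$ in $L^{4/3}(Q_T)$.

The relaxation term converges by \eqref{eq:relj}. The term $|\nabla V_j|^2$ converges in $L^1(Q_T)$. Finally, $n_j\nabla V_j$ and $V_j(J_j-\lambda^2\nabla\pa_tV_j)$ are products of a strongly and a weakly convergent sequence in dual spaces. We can therefore pass to the limit in \eqref{eq:W1}, \eqref{eq:W2} and \eqref{eq:Jcons}. \qed

\section{Appendix}

\subsection{Elliptic estimates}

Since $\Gamma_D$ and $\Gamma_N$ do not meet, the classical elliptic theory applies; see \cite{ADN,Ama}.

\begin{lem}\label{lem:ell}
Assume \textbf{H1}. Let $1<q<\infty$, $c\in\{0,1\}$, $v_D\in C^\infty(\oO)$ and $f\in L^q(\Omega)$. The problem
$$cv-\Delta v=f,\qquad v=v_D\text{ on }\Gamma_D,\qquad\pa_\nu v=0\text{ on }\Gamma_N$$
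has a unique solution in $W^{2,q}(\Omega)$, and $\|v\|_{W^{2,q}}\le K(\|f\|_q+\|v_D\|_{W^{2,q}})$. If $f\in C^{0,\alpha}(\oO)$ with $0<\alpha<1$, then $v\in C^{2,\alpha}(\oO)$.

Moreover, if $F\in L^2\cap L^q$ and $v\in H^1_D$ satisfy $\int_\Omega(\nabla v-F)\cdot\nabla\varphi=0$ for all $\varphi\in H^1_D$, then $\|\nabla v\|_q\le K\|F\|_q$.
\end{lem}

\begin{lem}\label{lem:max}
Let $v\in C^2(\oO)$ satisfy $\pa_\nu v=0$ on $\Gamma_N$ and attain its maximum at $x_0\in\Omega\cup\Gamma_N$. Then $\nabla v(x_0)=0$ and $\Delta v(x_0)\le0$.
\end{lem}

\begin{proof}
Only the case $x_0\in\Gamma_N$ needs an argument. The tangential derivatives vanish at a maximum, and the normal one vanishes by assumption. Taylor's formula then gives $\D^2v(x_0)(\xi,\xi)\le0$ for every inward direction $\xi$. By symmetry and continuity, this holds for all $\xi$.
\end{proof}

\subsection{Fixed points and compactness}

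The next statement is the homotopy invariance of the Leray--Schauder degree \cite[Section 8]{Dei}.

\begin{lem}\label{lem:LS}
Let $\mathcal O$ be a bounded open subset of a Banach space $X$, and let $\mathcal T:[0,1]\times\overline{\mathcal O}\to X$ be continuous and compact. Assume that no $\mathcal T_s$ has a fixed point on $\pa\mathcal O$, and that $\mathcal T_0$ is constant with value in $\mathcal O$. Then $\mathcal T_1$ has a fixed point in $\mathcal O$.
\end{lem}

We end with a classical variant of the Aubin--Lions lemma, which goes back to Kruzhkov.

\begin{lem}\label{lem:comp}
Let $(u_N)$ be bounded in $L^r(Q_T)$ for some $r>1$. Assume that:
\begin{itemize}
\item[(a)] for every $\omega\Subset\Omega$, $\ \sup_N\|u_N(\cdot,\cdot+y)-u_N\|_{L^1((0,T)\times\omega)}\to0$ as $y\to0$;
\item[(b)] for every $\varphi\in C_c^\infty(\Omega)$, the total variation of $t\mapsto\int_\Omega u_N\varphi$ is at most $K\|\varphi\|_{C^1}$.
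\end{itemize}
Then $(u_N)$ is relatively compact in $L^1(Q_T)$.
\end{lem}

\begin{proof}
Let $\rho_\delta$ be a mollifier in $x$. By (a), $u_N*\rho_\delta\to u_N$ in $L^1((0,T)\times\omega)$ as $\delta\to0$, uniformly in $N$. By (b), for fixed $\delta$ the sequence $u_N*\rho_\delta$ is bounded in $BV((0,T)\times\omega)$. This gives compactness in $L^1((0,T)\times\omega)$ for smooth $\omega\Subset\Omega$, and the $L^r$ bound extends it to $Q_T$.
\end{proof}

\end{document}
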